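\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin={3cm,3cm},vmargin={2.4cm,2.6cm}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Question}{Question}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Rz}{\mathcal{R}}

\title{A short proof of a perturbation theorem for the Riesz transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ and $M_0$ be complete Riemannian manifolds which agree outside compact sets, have Ricci curvature bounded below and satisfy a Sobolev inequality. A theorem of Devyver transfers $L^p$ bounds for the Riesz transform from $M_0$ to $M$. It applies below the hyperbolic dimension in general, and without this restriction if there is a single end. We derive both cases at once from a commutator formula for $\Delta^{1/2}$. The proof works at a fixed exponent, and in the second case it only requires $M_0$ to be connected.
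\end{abstract}

\section{Introduction}

Let $M$ be a complete Riemannian manifold with Laplacian $\Delta=d^*d$. The Riesz transform $d\Delta^{-1/2}$ is bounded on $L^2$, and the problem of its boundedness on the other $L^p$ spaces goes back to Strichartz \cite{Strichartz}. Bakry \cite{Bakry} obtained all $1<p<\infty$ when the Ricci curvature is non-negative. Recently Chen, Jiang, Li and Li \cite{CJLL} showed that no geometric hypothesis is needed for $1<p<2$. For $p>2$, the answer can be changed by surgery on a compact set. If $n\geq3$, the Riesz transform on $\R^n\#\R^n$ is bounded on $L^p$ only for $p<n$, whereas a compact perturbation of $\R^n$ with one end retains the full range \cite{CD99,CCH}. One is led to ask:

\begin{Question}\label{question}
Suppose that $M$ and $M_0$ are isometric outside a compact set, and that the Riesz transform on $M_0$ is bounded on $L^p$. When does the same hold on $M$?
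\end{Question}

Here the hypothesis means that $M\setminus K$ is isometric to $M_0\setminus K_0$ for some compact sets $K$ and $K_0$. All our manifolds are complete, but they may be disconnected, so that the question covers connected sums. Two notions of dimension enter the known answers.

\begin{defin}
The \emph{Sobolev dimension} $d_S$ of $M$ is the supremum of the numbers $n>2$ for which
\begin{equation}\label{Sobolev}\tag{$S_n$}
\|u\|_{\frac{2n}{n-2}}\leq C\|du\|_2,\qquad u\in C_0^\infty(M).
\end{equation}
\end{defin}

\begin{defin}
For $1<p<\infty$, $M$ is \emph{$p$-hyperbolic} if every relatively compact open set $U$ admits a constant $C_U$ such that
$$\|u\|_{L^p(U)}\leq C_U\|du\|_p,\qquad u\in C_0^\infty(M).$$
The \emph{hyperbolic dimension} $d_H(M)$ is the supremum of these exponents $p$.
\end{defin}

Inequality \eqref{Sobolev} rules out compact components. Two manifolds without compact components which are isometric outside a compact set satisfy \eqref{Sobolev} for the same values of $n$ \cite{Carron98}, so we write $d_S$ for both. If $d_S=\infty$, the fractions $\frac{d_S}{d_S-1}$ and $\frac{d_S}{d_S-2}$ are read as $1$.

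When the Ricci curvature is bounded below, Carron \cite{Carron07} answered Question \ref{question} positively for $d_S>3$ and $\frac{d_S}{d_S-1}<p<d_S$. Devyver then reached exponents beyond $d_S$:

\begin{thm}[\cite{Devyver}]\label{Devyver}
Let $M$ and $M_0$ be isometric outside a compact set, with Ricci curvature bounded below and $d_S>2$. Suppose that the Riesz transform on $M_0$ is bounded on $L^p$ for all $p\in[p_0,p_1)$, where $\frac{d_S}{d_S-1}<p_0\leq2$ and $p_1>\frac{d_S}{d_S-2}$. Then the Riesz transform on $M$ is bounded on $L^p$ for all $p\in[p_0,\min(d_H(M_0),p_1))$. If $M$ has one end, it is bounded for all $p\in[p_0,p_1)$.
\end{thm}

The proof in \cite{Devyver} extends Carron's. It builds a parametrix for the Poisson semigroup from $M_0$ and from a Dirichlet problem on a compact piece of $M$, and corrects it with the Green operator of $\R_+\times M$. The error has to decay in time, which calls for off-diagonal estimates and for an auxiliary exponent $q>p$. The one-ended case uses a second parametrix.

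We know of no other proof in this generality. The stability results of Jiang \cite{Jiang} and Jiang--Lin \cite{JiangLin} assume volume doubling and Gaussian bounds. He treats the reverse inequality under gluing in \cite{He1}, and one-ended manifolds with an integrability condition on the Ricci curvature in \cite{He2}.

We give a short proof of the following statement, which contains Theorem \ref{Devyver}.

\begin{thm}\label{main}
Let $M$ and $M_0$ be isometric outside a compact set, with Ricci curvature bounded below and $d_S>2$. Let $\frac{d_S}{d_S-1}<p<\infty$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $M_0$ is $p$-hyperbolic;
\item[(b)] $M_0$ is connected.
\end{enumerate}
If the Riesz transform on $M_0$ is bounded on $L^p$, then so is the Riesz transform on $M$.
\end{thm}

\begin{rem}\label{comments}
\begin{enumerate}
\item A single exponent is involved. Thus endpoints are covered, and the condition $p_1>\frac{d_S}{d_S-2}$ is superfluous. In case (b) the number of ends is arbitrary.

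\item In \cite{Devyver} the bound in Theorem \ref{Devyver} is written with $d_H(M)$. The equality $d_H(M)=d_H(M_0)$ is asserted there, and the proof uses the hyperbolicity of $M_0$. Theorem \ref{main} gives the statement with $d_H(M)$ whenever this equality holds, and also whenever $M_0$ is connected.

For disconnected $M_0$ the equality can fail, and the statement with $d_H(M)$ is then false in general. Take $M_0=\R^n\sqcup\Hy^n$ and $M=\R^n\#\Hy^n$ with $n\geq3$. The Riesz transform on $M_0$ is bounded for all $1<p<\infty$ \cite{Strichartz}, and $d_H(M_0)=n$. By Corollary \ref{example} below, $d_H(M)=\infty$, yet the Riesz transform on $M$ is unbounded for $p>n$. This is why we have written $d_H(M_0)$.

\item The idea of the proof is to solve $\Delta_0^{1/2}v=f$ on $M_0$ and to transplant $v$ to $M$. The transplanted function solves the same equation on $M$, up to an error which lies in $L^p$ and also in some $L^r$ with $r<\min(p,2)$. On such functions the Riesz transform is easy to estimate. The Poisson semigroup of $M_0$ enters the error estimate only as a contraction of $L^p$, and no model for the compact piece is needed.

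\item Several ingredients are borrowed. The use of the Poisson semigroup together with Bakry's local estimate is due to Carron \cite{Carron07}. Correcting the cut-off by a mean value, so that the Poincar\'e inequality applies, is Devyver's idea \cite{Devyver}, with a precursor in \cite{CCH}. Formula \eqref{commutator} is the classical integral solution of a Sylvester equation \cite{BR}. A weak form of it, for Carron's parametrix, is the Wronskian identity used by He \cite{He1} for the reverse inequality. Our contribution is to apply this formula to $\Delta_0^{-1/2}f$ and to absorb the whole error by Proposition \ref{two norms}.
\end{enumerate}
\end{rem}

We record two consequences. The first is Carron's theorem, with $d_S>3$ relaxed to $d_S>2$. The second is taken from \cite{Devyver}, and is included to justify Remark \ref{comments}(2).

\begin{cor}\label{Carron}
Let $M$ and $M_0$ be isometric outside a compact set, with Ricci curvature bounded below and $d_S>2$. For $\frac{d_S}{d_S-1}<p<d_S$, the Riesz transform is bounded on $L^p(M)$ if and only if it is bounded on $L^p(M_0)$.
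\end{cor}

\begin{cor}\label{example}
For $n\geq3$, the manifold $\R^n\#\Hy^n$ is $p$-hyperbolic for every $1<p<\infty$, and its Riesz transform is unbounded on $L^p$ for $p>n$.
\end{cor}

Section 2 contains two estimates on a single manifold. In Section 3 we prove Theorem \ref{main}, then Theorem \ref{Devyver} and the corollaries. No result of \cite{Carron07}, \cite{Devyver} or \cite{CJLL} is used.

\section{About the heat semigroup and $p$-hyperbolicity}

In this section $M$ satisfies \eqref{Sobolev} for some $n>2$, and $\mathrm{Ric}\geq-\kappa$ for some $\kappa>0$. We write $\|T\|_{r,s}$ for the norm of an operator from $L^r$ to $L^s$, and $s'$ for the exponent conjugate to $s$.

By completeness, $C_0^\infty$ is dense in $W^{1,q}=\{u\in L^q: du\in L^q\}$ for $1<q<\infty$. The operator $A=\Delta^{1/2}$ has domain $W^{1,2}$, and $\|Au\|_2=\|du\|_2$. The domain of $\Delta$ consists of the $u\in W^{1,2}$ with $\Delta u\in L^2$. By \eqref{Sobolev}, $A$ is injective, so it has dense range. The Riesz transform is the isometry $\Rz$ on $L^2$ characterized by
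$$\Rz Au=du,\qquad u\in W^{1,2}.$$
It is bounded on $L^p$ if $\|\Rz f\|_p\leq C\|f\|_p$ for all $f\in C_0^\infty$, or equivalently for all $f\in L^2\cap L^p$.

The semigroups $e^{-t\Delta}$ and $e^{-tA}$ are contractions on every $L^s$, and are bounded analytic for $1<s<\infty$ \cite{Stein}. We shall use three more classical facts.

\begin{enumerate}
\item[(F1)] (Varopoulos \cite{Varopoulos}, and subordination for $e^{-tA}$.) For $1\leq r\leq s\leq\infty$ and $t>0$,
$$\|e^{-t\Delta}\|_{r,s}\leq Ct^{-\frac n2\left(\frac1r-\frac1s\right)},\qquad \|e^{-tA}\|_{r,s}\leq Ct^{-n\left(\frac1r-\frac1s\right)}.$$

\item[(F2)] (Bakry \cite{Bakry}.) The operator $d(\Delta+\kappa)^{-1/2}$ is bounded on $L^s$ for $1<s<\infty$. Moreover $|de^{-t\Delta}u|\leq e^{\kappa t}e^{-t\Delta}|du|$ for $u\in W^{1,2}$.

\item[(F3)] (Coulhon--Duong \cite[Theorem 4.1]{CD03}, and analyticity.) On any complete manifold, $\|de^{-t\Delta}\|_{s,s}\leq Ct^{-1/2}$ for $1<s\leq2$ and $t>0$.
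\end{enumerate}

For $p\geq2$ we only need (F3) with $s=2$, where it follows from the spectral theorem. The following are immediate consequences of (F1) and (F2), for $1<s\leq q<\infty$:
\begin{align}
\|e^{-tA}b\|_s&\leq C(1+t)^{-n/s'}\left(\|b\|_1+\|b\|_s\right), &&t>0,\label{decay}\\
\|de^{-\Delta}u\|_q&\leq C\|du\|_s, &&u\in W^{1,2},\label{smoothing}\\
\|de^{-t\Delta}\|_{s,s}&\leq C\|(\Delta+\kappa)^{1/2}e^{-t\Delta}\|_{s,s}\leq Ct^{-1/2}, &&0<t\leq2.\label{short}
\end{align}
The last inequality is analyticity. Note that the right-hand side of \eqref{decay} is integrable in $t$ when $s>n'$.

The first proposition says that the Riesz transform is always bounded if a little extra decay of the datum is allowed.

\begin{prop}\label{two norms}
Let $1<p<\infty$ and $1\leq r<\min(p,2)$. Then
$$\|\Rz h\|_p\leq C\left(\|h\|_p+\|h\|_r\right),\qquad h\in L^2\cap L^p\cap L^r.$$
\end{prop}

\begin{proof}
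By the spectral theorem,
$$\Rz h=d(\Delta+\kappa)^{-1/2}h+\frac1{\sqrt\pi}\int_0^\infty(1-e^{-\kappa t})\,de^{-t\Delta}h\,\frac{dt}{\sqrt t},$$
as an improper integral in $L^2$. The first term is bounded in $L^p$ by $C\|h\|_p$ according to (F2). So is the integral over $(0,2)$, by \eqref{short} and $1-e^{-\kappa t}\leq\kappa t$.

For $t\geq2$, put $s=\min(p,2)$ and $\tau=(t-1)/2$. Applying \eqref{smoothing}, (F3) and (F1) in turn,
$$\|de^{-t\Delta}h\|_p\leq C\|de^{-2\tau\Delta}h\|_s\leq C\tau^{-1/2}\|e^{-\tau\Delta}h\|_s\leq Ct^{-\frac12-\varepsilon}\|h\|_r,$$
where $\varepsilon=\frac n2\left(\frac1r-\frac1s\right)>0$. Hence the integral over $(2,\infty)$ is bounded in $L^p$ by $C\|h\|_r$.
\end{proof}

The second proposition serves only to pass from $p<d_H$ to $p$-hyperbolicity. Its analogue for manifolds of bounded geometry is well known; see \cite{Troyanov}.

\begin{prop}\label{monotone}
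If $M$ is $q$-hyperbolic and $1<p<q$, then $M$ is $p$-hyperbolic.
\end{prop}

\begin{proof}
Let $U$ be open and relatively compact, $u\in C_0^\infty$ and $w=e^{-\Delta}u$. By \eqref{smoothing}, $w\in W^{1,q}$. The inequality defining $q$-hyperbolicity extends to $W^{1,q}$ by density, so
$$\|w\|_{L^p(U)}\leq C\|w\|_{L^q(U)}\leq C\|dw\|_q\leq C\|du\|_p.$$
For $g\in C_0^\infty$, estimate \eqref{short} with $s=p'$ gives
$$|\langle u-w,g\rangle|=\left|\int_0^1\langle du,de^{-t\Delta}g\rangle\,dt\right|\leq C\|du\|_p\|g\|_{p'}.$$
Thus $\|u-w\|_p\leq C\|du\|_p$ as well.
\end{proof}

\section{Proof of the main results}

In Subsections 3.1--3.3 the hypotheses are those of Theorem \ref{main}. Objects on $M_0$ carry the index $0$. We fix $n>2$ such that \eqref{Sobolev} holds on both manifolds and $n'<p$. Since also $n'<2$, we can fix $r$ with
$$n'<r<\min(p,2).$$

\subsection{Definitions and notations}

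Identify $M\setminus K$ with $M_0\setminus K_0$. By completeness, the distance to $K$ is then identified with the distance to $K_0$. Choose a smooth function $\varphi$ on this common part which vanishes at distance at most $1$ from $K$ and equals $1$ at distance at least $2$. Extend it by zero to $M$ and to $M_0$. On each manifold, $1-\varphi$ is smooth and compactly supported; let $L$ be its support in $M$. Multiplication by $\varphi$ carries functions from either manifold to the other.

Let $U\subset M_0$ be a relatively compact open set containing the support of $d\varphi$. We choose $U$ and $\psi\in C_0^\infty(U)$ so that the linear form $m(v)=\int_{M_0}\psi v$ satisfies
\begin{equation}\label{Poincare}
\|v-m(v)\|_{L^p(U)}\leq C\|dv\|_p,\qquad v\in W^{1,p}(M_0).
\end{equation}
In case (a), take $\psi=0$; then \eqref{Poincare} is $p$-hyperbolicity, extended by density. In case (b), take $U$ smooth and connected, and $\int\psi=1$; then \eqref{Poincare} is the Poincar\'e inequality on $U$. From now on the two cases are treated together.

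We transplant a function $v$ from $M_0$ to $M$ by setting
$$Jv=\varphi v+(1-\varphi)\,m(v).$$
Since $m(\Delta_0v)=\int_{M_0}\langle d\psi,dv\rangle$, the product rule gives
$$dJv=\varphi\,dv+(v-m(v))\,d\varphi,\qquad \Delta Jv=J\Delta_0v+Bv,$$
where
$$Bv=(v-m(v))\,\Delta\varphi-2\langle d\varphi,dv\rangle-(1-\varphi)\int_{M_0}\langle d\psi,dv\rangle.$$
These formulas show that $J$ is bounded from $L^2(M_0)$ to $L^2(M)$ and from $W^{1,2}(M_0)$ to $W^{1,2}(M)$, and that it maps the domain of $\Delta_0$ into that of $\Delta$. They also show that $Bv$ is supported in $L$ and, by \eqref{Poincare}, that
\begin{equation}\label{JB}
\|dJv\|_p+\|Bv\|_p\leq C\|dv\|_p,\qquad v\in W^{1,p}(M_0).
\end{equation}

\subsection{A commutator formula}

The operator $B$ is the commutator of $J$ with the Laplacians. It determines the commutator of $J$ with their square roots.

\begin{lem}\label{lemma}
Let $v\in W^{1,2}(M_0)$ and $v_t=e^{-tA_0}v$. Then, as an improper integral in $L^2(M)$,
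\begin{equation}\label{commutator}
AJv-JA_0v=\int_0^\infty e^{-tA}Bv_t\,dt.
\end{equation}
\end{lem}

\begin{proof}
The function $F(t)=Ae^{-tA}Jv_t-e^{-tA}JA_0v_t$ is $C^1$ from $(0,\infty)$ to $L^2(M)$. In its derivative the two terms $\pm Ae^{-tA}JA_0v_t$ cancel, and there remains
$$F'(t)=-\Delta e^{-tA}Jv_t+e^{-tA}J\Delta_0v_t=-e^{-tA}Bv_t.$$
As $t\to0$ we have $v_t\to v$ in $W^{1,2}$, so $F(t)\to AJv-JA_0v$. By the spectral theorem $\|F(t)\|_2\leq C\|v\|_2/t$, so $F(t)\to0$ as $t\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $f\in C_0^\infty(M)$, and regard $f_0=\varphi f$ as a function on $M_0$. By \eqref{decay} on $M_0$, the integral
$$v=\int_0^\infty e^{-tA_0}f_0\,dt$$
converges in $L^2$ and in $L^p$. Since $A_0$ is closed, $v\in W^{1,2}(M_0)$ and $A_0v=f_0$.

For $t\geq0$, the function $v_t=e^{-tA_0}v$ lies in $L^p$, and $dv_t=\Rz_0e^{-tA_0}f_0$. As $\Rz_0$ is bounded on $L^p$, we get $v_t\in W^{1,p}(M_0)$ and $\|dv_t\|_p\leq C\|f\|_p$. Therefore \eqref{JB} gives
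\begin{equation}\label{uniform}
\|dJv\|_p+\sup_{t>0}\|Bv_t\|_p\leq C\|f\|_p.
\end{equation}

By Lemma \ref{lemma},
$$f=AJv+h,\qquad\text{where}\quad h=(f-Jf_0)-\int_0^\infty e^{-tA}Bv_t\,dt\in L^2(M).$$
The functions $Bv_t$ and
$$f-Jf_0=(1-\varphi^2)f-(1-\varphi)\,m(f_0)$$
are supported in the fixed compact set $L$, and their $L^p$ norms are at most $C\|f\|_p$. By H\"older's inequality, the same bound holds for their $L^1$ and $L^r$ norms. Now \eqref{decay} on $M$ yields, for $s=r$ and for $s=p$,
$$\|h\|_s\leq C\left(1+\int_0^\infty(1+t)^{-n/s'}\,dt\right)\|f\|_p\leq C\|f\|_p,$$
because $s>n'$. Finally $\Rz f=dJv+\Rz h$, so \eqref{uniform} and Proposition \ref{two norms} give
$$\|\Rz f\|_p\leq\|dJv\|_p+C\left(\|h\|_p+\|h\|_r\right)\leq C\|f\|_p.$$
This proves Theorem \ref{main}.\qed

\subsection{Proof of Theorem \ref{Devyver} and of the corollaries}

\begin{proof}[Proof of Theorem \ref{Devyver}]
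Let $p\in[p_0,p_1)$. If $p<d_H(M_0)$, then $M_0$ is $q$-hyperbolic for some $q>p$. It is then $p$-hyperbolic by Proposition \ref{monotone}, and case (a) of Theorem \ref{main} applies. If $M$ has one end, so does $M_0$. Having no compact component, $M_0$ is connected, and case (b) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Carron}]
Let $q=\max(p,2)$, and choose $n>q$ for which \eqref{Sobolev} holds. Apply \eqref{Sobolev} to $|u|^\gamma$ with $\gamma=\frac{q(n-2)}{2(n-q)}\geq1$. H\"older's inequality then gives $\|u\|_{nq/(n-q)}\leq C\|du\|_q$ for $u\in C_0^\infty$. So both manifolds are $q$-hyperbolic, hence $p$-hyperbolic by Proposition \ref{monotone}, and case (a) applies in both directions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{example}]
Let $N=\R^n\#\Hy^n$. In polar coordinates on the hyperbolic end $E=\{\rho>\rho_0\}$ we have $\operatorname{div}\partial_\rho\geq n-1$. For $u\in C_0^\infty(N)$, the divergence theorem applied to $|u|^p\partial_\rho$ on $E$ therefore gives
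$$(n-1)\|u\|_{L^p(E)}\leq p\|du\|_p.$$
Together with the Poincar\'e inequality on smooth connected bounded domains meeting $E$, this shows that $N$ is $p$-hyperbolic.

For the second assertion we follow \cite{Devyver}. Suppose that the Riesz transform on $N$ is bounded on $L^p$ for some $p>n$. The manifold $N\sqcup N$ is $p$-hyperbolic, and is isometric outside a compact set to $(\R^n\#\R^n)\sqcup(\Hy^n\#\Hy^n)$. Both satisfy \eqref{Sobolev}, because $\R^n$ and $\Hy^n$ do, and both have Ricci curvature bounded below. By case (a), the Riesz transform on $\R^n\#\R^n$ would be bounded on $L^p$, contradicting \cite{CD99}.
\end{proof}

\end{document}
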